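\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\T{\mathcal T}
\DeclareMathOperator{\rk}{rank}

\title{Rigidity of Hom-Shifts under Topological Conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hom-shift of a finite graph $\H$ is the space of graph homomorphisms from $\Z^d$ to $\H$. We solve the conjugacy problem for hom-shifts in every dimension $d\geq 2$ when one of the two graphs has no four-cycles and no leaves. The other graph is arbitrary, and the shifts are conjugate if and only if the graphs are isomorphic. Counting periodic points does not suffice to see this. In the opposite direction, for every $k\geq 1$ we construct two graphs with a safe symbol whose hom-shifts are conjugate exactly in the dimensions $d\leq k$. We do not settle whether conjugacy is decidable for arbitrary pairs of hom-shifts.
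\end{abstract}

\section{Introduction}

Let $\H$ be a finite undirected graph. The hom-shift $X^d_\H$ consists of the labellings of $\Z^d$ by vertices of $\H$ in which neighbouring sites receive adjacent labels. Proper colourings and the hard core model are the standard examples. Two hom-shifts are conjugate if some homeomorphism between them commutes with translations. We are interested in how much of the graph can be recovered from the conjugacy class of its hom-shift.

For general shifts of finite type and $d\geq 2$ conjugacy is undecidable, because emptiness already is \cite{Berger}. This argument says nothing about hom-shifts, since every edge of $\H$ gives a periodic configuration. Decision problems for hom-shifts were taken up by Chandgotia and Marcus \cite{CM}, and one-sided hom-shifts in dimension one were studied by B\'eal and Block Gorman \cite{BB}. To our knowledge it is open whether conjugacy of hom-shifts is decidable for $d\geq 2$.

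We solve this problem when one of the graphs is four-cycle free and has minimum degree at least two. If $\H$ is such a graph and $d\geq 2$, then no other graph has a hom-shift conjugate to $X^d_\H$ (Theorem \ref{thm:rigidity}). The class contains all cycles other than $C_4$, all graphs of girth at least five without leaves, and the incidence graphs of projective planes. Neither hypothesis can be dropped. Moreover, in the presence of four-cycles the answer can depend on the dimension (Theorem \ref{thm:flexibility}). The general decision problem remains open.

Some of the topology of $\H$ was already known to be visible in $X^d_\H$. The projective fundamental group of Geller and Propp \cite{GP} and the cohomology studied by Schmidt \cite{Schmidt} are conjugacy invariants. For hom-shifts they are related to the fundamental group of $\H$ with its four-cycles filled in \cite{PV,CGHO}. Lifts of configurations to the universal cover of a four-cycle free graph are used in \cite{Chandgotia}, and the resulting cocycles in \cite{CT}. For a four-cycle free graph, however, the group in question is free, and as an abstract group it records only $|E(\H)|-|V(\H)|$. Periodic points do not separate the graphs either. We give non-isomorphic graphs in our class whose hom-shifts have equally many points of every period, in every dimension (Corollary \ref{cor:planes}).

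Our main observation is that a conjugacy also controls the lengths of the elements of this group. Once that is known, an argument from the theory of outer space, due to White and published by Francaviglia and Martino \cite{FM} (see also \cite{Bestvina}), produces a $1$-Lipschitz map from one graph onto the other. The two graphs have the same number of edges, and this forces the map to be an isometry. When both graphs lie in our class, this last step is essentially the rigidity of length functions on trees \cite{CuMo}. The examples in Theorem \ref{thm:flexibility} use the parity gadget of Cai, F\"urer and Immerman \cite{CFI}.

Section \ref{section:background} contains the definitions and two facts about trees. In Subsection \ref{subsection:passages} we attach a homomorphism of fundamental groups to a conjugacy, and in Subsection \ref{subsection:Lipschitz} we turn it into a map of graphs. Section \ref{section:main} states and proves the main results. Section \ref{section:further} lists some questions.

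A remark on notation: $\H$ and $\K$ denote finite graphs and $\T$ denotes a tree. Configurations on $\Z^d$ are written $x,y$, walks are written $w$, and edges are written $e,f$. The letters $\alpha,\beta$ denote homotopy classes of paths.

\section{Background and Notation}\label{section:background}

\subsection{Hom-Shifts and Conjugacy}
Graphs are undirected and have no multiple edges. Self-loops are allowed. An isolated vertex never appears in a configuration, so we assume throughout that there are none. A graph is \emph{four-cycle free} if it has no self-loops and any two distinct vertices have at most one common neighbour. A \emph{safe symbol} is a vertex adjacent to every vertex, itself included.

We regard $\Z^d$ as a graph with its nearest neighbour edges, and write $\mathbf e_1,\ldots,\mathbf e_d$ for the standard basis. The \emph{hom-shift} of a finite graph $\H$ is
$$X^d_\H:=\{x\in V(\H)^{\Z^d}\:|\: x_u\text{ is adjacent to }x_v\text{ whenever }u\text{ is adjacent to }v\}.$$
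It carries the product topology and the translation action of $\Z^d$. Thus $X^1_\H$ is the space of bi-infinite walks on $\H$.

A \emph{conjugacy} is a homeomorphism $\phi:X^d_{\H'}\longrightarrow X^d_\H$ which commutes with translations. By compactness it has a \emph{radius}, that is, an integer $r$ such that $\phi(x)_v$ depends only on the labels $x_u$ with $\|u-v\|_1\leq r$. The same holds for $\phi^{-1}$. A conjugacy preserves the set of points fixed by each subgroup of $\Z^d$.

\subsection{Graphs as Metric Spaces}
A graph without self-loops is viewed as a metric space in which every edge has length one. The midpoint of an edge $e$ is denoted by $m_e$. A path is \emph{reduced} if it is locally injective or constant. Every homotopy class $\alpha$ of paths with fixed endpoints contains a reduced path, unique up to parametrisation. Its length $|\alpha|$ is the least length of a path in the class.

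Let $\K$ be finite and connected. Its fundamental group is free of rank
$$\rk(\K)=|E(\K)|-|V(\K)|+1.$$
For $g\in\pi_1(\K)$ let $\ell(g)$ be the least length of a closed path freely homotopic to $g$. Then
\begin{equation}\label{eq:stable}
\ell(g)=\lim_{n\to\infty}\frac{|g^n|}{n}.
\end{equation}
A locally injective map from a circle to $\K$ has the least length in its free homotopy class.

The following two lemmas are well known; compare \cite{Chandgotia}.

\begin{lemma}\label{lemma:lift}
Let $\H$ be connected and four-cycle free, with universal cover $\T$. Every $y\in X^d_\H$ lifts to a graph homomorphism $\tilde y:\Z^d\longrightarrow\T$.
\end{lemma}
\begin{proof}
If $a,b,a',b'$ are the labels around a unit square, then $a=a'$ or $b=b'$. In both cases this closed walk is null-homotopic. So $y$ extends continuously to the complex obtained from $\Z^d$ by filling in the unit squares. That complex is simply connected.
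\end{proof}

\begin{lemma}\label{lemma:single}
Two finite walks on a tree with the same length and the same endpoints are joined by a sequence of such walks, each differing from the previous one in a single position.
\end{lemma}
\begin{proof}
We may assume that the length is positive. Root the tree at the initial vertex $a$ and fix a neighbour $a'$ of $a$. Call an interior position $i$ a \emph{peak} if $w_{i-1}=w_{i+1}$ is the parent of $w_i$. At a peak of depth at least two, replace $w_i$ by its grandparent. This lowers the sum of the depths, so after finitely many steps all peaks have depth one. Replace each of these by $a'$. The resulting walk alternates between $a$ and $a'$ for some time and then follows the geodesic from $a$ to its last vertex. It is determined by its length and endpoints.
\end{proof}

\section{Conjugacies and the Lengths of Closed Paths}\label{section:lengths}

\subsection{Passages}\label{subsection:passages}
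Let $w$ be a bi-infinite walk on a graph without self-loops. We say that $w$ \emph{rests on the edge $e$} during an interval $I$ if $\{w_i,w_{i+1}\}=e$ whenever $i,i+1\in I$. We call $w$ a \emph{passage from $e$ to $f$} if, for some integers $a\leq b$, it rests on $e$ during $(-\infty,a]$ and on $f$ during $[b,\infty)$.

Extend a passage linearly to $\R$. Its restriction to $[a-\frac12,b+\frac12]$ is a path from $m_e$ to $m_f$, whose homotopy class we denote by $[w]$. This class does not depend on the choice of $a$ and $b$, and it is unchanged when $w$ is shifted. Clearly
\begin{equation}\label{eq:duration}
|[w]|\leq b-a+1.
\end{equation}
Conversely, let $\alpha$ be a class of paths from $m_e$ to $m_f$ with $|\alpha|>0$. Its reduced path passes through $|\alpha|$ vertices in succession. Taking these as $w_1,\ldots,w_{|\alpha|}$ gives a passage with $[w]=\alpha$ for which \eqref{eq:duration} is an equality. The class of the constant path at $m_e$ is represented by a walk which always rests on $e$.

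For the rest of this subsection fix $d\geq 2$, a four-cycle free graph $\H$, an arbitrary finite graph $\H'$ and a conjugacy $\phi:X^d_{\H'}\longrightarrow X^d_\H$ of radius $r$. Self-loops correspond to points fixed by all of $\Z^d$, so $\H'$ has no self-loops.

Let $s(v):=v_1+\cdots+v_d$. The configurations fixed by the kernel of $s$ are exactly those of the form $w\circ s$, where $w$ is a walk. Hence the formula
$$\phi(w\circ s)=\psi(w)\circ s$$
defines a conjugacy $\psi:X^1_{\H'}\longrightarrow X^1_\H$ of radius $r$.

Orbits of walks of period two correspond to edges. So $\psi$ induces a bijection
$$E(\H')\longrightarrow E(\H),\qquad e\longmapsto\bar e.$$
If $w$ rests on $e$ during $[a,b]$, where the ends may be infinite, then $\psi(w)$ rests on $\bar e$ during $[a+r,b-r]$. The analogous statement holds for $\psi^{-1}$. Therefore $\psi$ maps the passages from $e$ to $f$ bijectively onto the passages from $\bar e$ to $\bar f$.

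The next lemma is the only place where we need $d\geq 2$.

\begin{lemma}\label{lemma:homotopy}
If $w$ and $w'$ are passages on $\H'$ with $[w]=[w']$, then $[\psi(w)]=[\psi(w')]$.
\end{lemma}
\begin{proof}
Let both be passages from $e$ to $f$. After shifting $w'$ by one step if necessary, we have $w_i=w'_i$ for all sufficiently negative $i$. Lift the two walks to the universal cover of their component of $\H'$, so that the lifts agree for such $i$. Since $[w]=[w']$, the lifts eventually rest on the same edge. A tree is bipartite, so they also agree for all sufficiently large $i$. Apply Lemma \ref{lemma:single} to the lifts and project back to $\H'$. This reduces us to the case where $w$ and $w'$ differ at a single position $i$.

Define
$$x_v:=\begin{cases}w_{s(v)}&\text{ if }v_1\leq 0\\ w'_{s(v)}&\text{ if }v_1>0.\end{cases}$$
Of two adjacent sites at most one satisfies $s(v)=i$. Their labels are therefore consecutive entries of $w$ or consecutive entries of $w'$, and $x\in X^d_{\H'}$.

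The configuration $y:=\phi(x)$ satisfies
\begin{eqnarray}
y_v&=&\psi(w)_{s(v)}\quad\text{ if }v_1\leq -r\text{ or }|s(v)-i|>r,\label{eq:left}\\
y_v&=&\psi(w')_{s(v)}\quad\text{ if }v_1>r.\label{eq:right}
\end{eqnarray}
By \eqref{eq:left}, for $M$ large enough $y$ maps every edge of the half-space $\{s\leq -M\}$ onto $\bar e$, and every edge of $\{s\geq M\}$ onto $\bar f$. Let $\tilde y$ be a lift given by Lemma \ref{lemma:lift}. The half-spaces are connected, and distinct lifts of an edge are disjoint. So $\tilde y$ maps the first half-space onto a single edge $\tilde e$ and the second onto a single edge $\tilde f$.

Consider the lines in direction $\mathbf e_2$ through $-r\mathbf e_1$ and through $(r+1)\mathbf e_1$. By \eqref{eq:left} and \eqref{eq:right}, the restrictions of $y$ to these lines are shifts of $\psi(w)$ and $\psi(w')$. Each line runs from the first half-space to the second. Thus both walks have lifts running from $\tilde e$ to $\tilde f$, which means that $[\psi(w)]=[\psi(w')]$.
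\end{proof}

\begin{prop}\label{prop:theta}
For every edge $e$ of $\H'$ there is a surjective homomorphism
$$\theta:\pi_1(\H',m_e)\longrightarrow\pi_1(\H,m_{\bar e})$$
such that $\ell(\theta(g))\leq\ell(g)$ for all $g$.
\end{prop}
\begin{proof}
For a passage $w$ from $e$ to $e$ put $\theta([w]):=[\psi(w)]$. This is well defined by Lemma \ref{lemma:homotopy}. It is surjective because every passage from $\bar e$ to $\bar e$ is the image of a passage from $e$ to $e$.

Let $w,w'$ be two such passages. Shift them so that $w$ rests on $e$ during $[-2r,\infty)$, $w'$ rests on $e$ during $(-\infty,2r+1]$, and $w_0=w'_0$. They then agree on $[-2r,2r+1]$. Let $u$ be the walk which agrees with $w$ on $(-\infty,2r+1]$ and with $w'$ on $[-2r,\infty)$. Cutting $u$ at time $\frac12$ shows that $[u]=[w][w']$.

The walk $\psi(u)$ agrees with $\psi(w)$ on $(-\infty,1]$ and with $\psi(w')$ on $[0,\infty)$. Moreover $\psi(w)$ rests on $\bar e$ during $[0,\infty)$, and $\psi(w')$ does so during $(-\infty,1]$. Cutting at time $\frac12$ again gives $[\psi(u)]=[\psi(w)][\psi(w')]$. So $\theta$ is a homomorphism.

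Finally let $g\neq 1$, and choose a passage $w$ with $[w]=g$ and $b-a+1=|g|$. Then $\psi(w)$ rests on $\bar e$ during $(-\infty,a-r]$ and during $[b+r,\infty)$. By \eqref{eq:duration},
$$|\theta(g)|\leq|g|+2r.$$
Apply this to $g^n$ and use \eqref{eq:stable}.
\end{proof}

\subsection{From Lengths to Maps of Graphs}\label{subsection:Lipschitz}
In this subsection $\K'$ and $\K$ are finite connected graphs without self-loops, and $\theta:\pi_1(\K')\longrightarrow\pi_1(\K)$ is a homomorphism with $\ell(\theta(g))\leq\ell(g)$ for all $g$.

Call a continuous map $F:\K'\longrightarrow\K$ \emph{straight} if its restriction to each edge is a reduced path traversed at constant speed. It need not send vertices to vertices. Its Lipschitz constant is the greatest length of the image of an edge.

The following is White's argument \cite{FM,Bestvina}. We include the proof since it is usually stated for homotopy equivalences.

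\begin{lemma}\label{lemma:White}
There is a straight $1$-Lipschitz map $F:\K'\longrightarrow\K$ which induces $\theta$, up to a change of base point.
\end{lemma}
\begin{proof}
Since $\K'$ is a graph, some Lipschitz map induces $\theta$. Let $\lambda$ be the infimum of the Lipschitz constants of the maps homotopic to it. Uniformly close maps into $\K$ are homotopic, so the infimum is attained by the Arzel\`a-Ascoli theorem. Straightening a map on each edge does not increase its Lipschitz constant. For a straight minimiser, call an edge \emph{tense} if its image has length $\lambda$. Let $F$ be a straight minimiser with the fewest tense edges, and suppose that $\lambda>1$.

Let $u$ be an endpoint of a tense edge. We claim that the images of the tense edges at $u$ do not all leave $F(u)$ in the same direction. If they did, we could move $F(u)$ a small distance $\delta$ in that direction and straighten again. The images of the tense edges at $u$ would get shorter by $\delta$. The images of the other edges at $u$ would change in length by at most $\delta$, so they would remain shorter than $\lambda$. This would lower either $\lambda$ or the number of tense edges, which proves the claim.

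Thus whenever we arrive at a vertex along a tense edge, we can leave along another tense edge so that the image under $F$ does not backtrack. Continue until a directed edge repeats. We obtain a closed walk of some length $n$ whose image is a locally injective closed path of length $\lambda n$. Its class $g$ satisfies
$$\ell(\theta(g))=\lambda n>n\geq\ell(g),$$
a contradiction.
\end{proof}

\begin{prop}\label{prop:edges}
Suppose in addition that $\theta$ is surjective and that $\K$ has minimum degree at least two. Then $|E(\K')|\geq|E(\K)|$, and equality implies that $\K'$ is isomorphic to $\K$.
\end{prop}
\begin{proof}
Let $F$ be given by Lemma \ref{lemma:White}. We first show that $F$ is onto. Otherwise its image misses an open arc of some edge $e$. Then $F$ is homotopic to a map into a component $\mathcal C$ of $\K-e$, and the surjectivity of $\theta$ gives $\rk(\mathcal C)\geq\rk(\K)$. If $e$ is not a bridge then $\rk(\mathcal C)=\rk(\K)-1$. If $e$ is a bridge then the other component has an edge and at most one leaf. It therefore contains a cycle, and again $\rk(\mathcal C)<\rk(\K)$. Both cases are impossible.

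Since $F$ is onto and $1$-Lipschitz,
$$|E(\K)|\leq\sum_{e\in E(\K')}\operatorname{length}(F|_e)\leq|E(\K')|.$$

Suppose that equality holds. Then $F$ has speed one on every edge. Subdivide $\K$ at the images of the vertices of $\K'$, and then subdivide $\K'$ at the preimages of the vertices of the subdivided $\K$. Now $F$ maps vertices onto vertices, and it maps each edge isometrically onto an edge. By the first equality, each edge is covered exactly once.

So the subdivided graphs have equally many edges, and that of $\K'$ has at least as many vertices. Hence $\rk(\K')\leq\rk(\K)$, with equality only if $F$ is injective on vertices. The surjectivity of $\theta$ gives $\rk(\K')\geq\rk(\K)$. Therefore $F$ is an isometry.

If $\K$ is a circle then both graphs are cycles of the same length. Otherwise, in both graphs, the original vertices are exactly the points at integer distance from the set of branch points. So $F$ is an isomorphism of the original graphs.
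\end{proof}

\section{The Main Results}\label{section:main}

\begin{thm}\label{thm:rigidity}
Let $d\geq 2$, let $\H$ be a finite four-cycle free graph of minimum degree at least two, and let $\H'$ be any finite graph without isolated vertices. Then $X^d_\H$ and $X^d_{\H'}$ are conjugate if and only if $\H$ and $\H'$ are isomorphic.
\end{thm}

In particular conjugacy is decidable for such pairs. Without a restriction on four-cycles the situation is different.

\begin{thm}\label{thm:flexibility}
For every $k\geq 1$ there are non-isomorphic finite graphs $\H_0$ and $\H_1$, each with a safe symbol, such that $X^d_{\H_0}$ and $X^d_{\H_1}$ are conjugate if and only if $d\leq k$.
\end{thm}

\noindent\textbf{Examples:}
\begin{enumerate}
\item Proper $3$-colourings.

The triangle is four-cycle free. So for $d\geq 2$ it is the only graph whose hom-shift is conjugate to the space of proper $3$-colourings of $\Z^d$.

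\item Complete bipartite graphs.

Let $K_{A,B}$ be the complete bipartite graph with sides $A$ and $B$, and let $K_{A\times B,\{o\}}$ be the star with centre $o$. Given a configuration $x$ of the first graph, write $(x_v,x_{v+\mathbf e_1})$ at each site with $x_v\in A$, and write $o$ at the other sites. This is a conjugacy onto the hom-shift of the star. Hence the conjugacy class depends only on $|A||B|$.

The pair $K_{1,4}$, $K_{2,2}$ shows that Theorem \ref{thm:rigidity} needs the hypothesis on degrees. The pair $K_{2,6}$, $K_{3,4}$ shows that it needs the hypothesis on four-cycles.
\end{enumerate}

\subsection{A Concrete Example}
We exhibit graphs which are separated by Theorem \ref{thm:rigidity} but not by the numbers of periodic points of their hom-shifts.

\begin{prop}\label{prop:periodic}
Let $\H$ be a finite connected $q$-regular four-cycle free graph, and let $\Lambda\subset\Z^d$ be a subgroup of finite index. The number of $\Lambda$-periodic points of $X^d_\H$ depends only on $\Lambda$ and on the adjacency spectrum of $\H$.
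\end{prop}
\begin{proof}
Write $\H=\T/\Gamma$, where $\T$ is the $q$-regular tree and $\Gamma\cong\pi_1(\H)$. A lift $\tilde x$ of a $\Lambda$-periodic point $x$ satisfies $\tilde x_{v+u}=\rho(u)\tilde x_v$ for $u\in\Lambda$, where $\rho:\Lambda\longrightarrow\Gamma$ is a homomorphism. Changing the lift conjugates $\rho$.

Let $a(\Lambda)$ be the number of $\Lambda$-periodic homomorphisms into $\T$ with a prescribed value at the origin. There are $|V(\H)|\,a(\Lambda)$ points for which $\rho$ is trivial.

Otherwise $\rho(\Lambda)$ lies in a unique maximal cyclic subgroup of the free group $\Gamma$. Choose one subgroup $C$ from each conjugacy class of maximal cyclic subgroups. For exactly one of these, $x$ has lifts with $\rho(\Lambda)\subset C$. These lifts form a single $C$-orbit, since $C$ is its own normaliser. So the points belonging to $C$ correspond to the $\Lambda$-periodic homomorphisms into $\T/C$ with non-trivial $\rho$.

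If a generator $g$ of $C$ has $\ell(g)=j$, then $\T/C$ is the connected $q$-regular graph whose only cycle has length $j$. The number of these homomorphisms is therefore a quantity $b_j(\Lambda)$ which depends only on $q$, $j$ and $\Lambda$. Each of them has an image which is connected, contains the cycle and has at most $[\Z^d:\Lambda]$ vertices. So $b_j(\Lambda)$ is finite, and it vanishes for $j>[\Z^d:\Lambda]$.

Let $N_j$ be the number of chosen subgroups with a generator of length $j$. The number of $\Lambda$-periodic points is
\begin{equation}\label{eq:count}
|V(\H)|\,a(\Lambda)+\sum_j N_j\,b_j(\Lambda).
\end{equation}
The spectrum determines $|V(\H)|$ and $q$. For $d=1$ and $\Lambda=n\Z$, the number \eqref{eq:count} is the trace of the $n$th power of the adjacency matrix. Here $b_n(n\Z)=2n$ for $n\geq 3$, while $N_1=N_2=0$. By induction on $n$ the spectrum determines every $N_n$. It therefore determines \eqref{eq:count} for all $d$ and $\Lambda$.
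\end{proof}

\begin{corollary}\label{cor:planes}
There are two connected graphs whose hom-shifts have the same number of $\Lambda$-periodic points for every $d$ and every finite index subgroup $\Lambda\subset\Z^d$, but are not conjugate for any $d\geq 2$.
\end{corollary}
\begin{proof}
Take the incidence graphs of the Desarguesian projective plane of order $9$ and of a non-Desarguesian plane of that order \cite{VW}. Both are connected, $10$-regular and four-cycle free. Both have the eigenvalues $\pm10$ with multiplicity one and $\pm3$ with multiplicity $90$. They are not isomorphic, since the Desarguesian plane is self-dual. Apply Proposition \ref{prop:periodic} and Theorem \ref{thm:rigidity}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:rigidity} and \ref{thm:flexibility}}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Isomorphic graphs clearly have conjugate hom-shifts. Conversely, let $\phi:X^d_{\H'}\longrightarrow X^d_\H$ be a conjugacy. By Subsection \ref{subsection:passages}, $\H'$ has no self-loops and $e\mapsto\bar e$ is a bijection between the edge sets.

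Two edges lie in the same component exactly when there is a passage between them. So the bijection matches the components of $\H'$ with those of $\H$. Let $\K'$ and $\K$ be matched components. Then $|E(\K')|=|E(\K)|$. Proposition \ref{prop:theta} gives a surjective homomorphism $\pi_1(\K')\longrightarrow\pi_1(\K)$ which does not increase $\ell$. By Proposition \ref{prop:edges}, $\K'$ is isomorphic to $\K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flexibility}]
Let $J:=\{1,\ldots,2k+1\}$. For $\varepsilon\in\{0,1\}$, the vertices of $\H_\varepsilon$ are a safe symbol $\star$, the elements of $J$, and the subsets $S\subset J$ with $|S|\equiv\varepsilon\pmod 2$. Apart from the edges at $\star$, the only edges join a subset $S$ to each of its elements.

In a configuration, no two sites labelled by subsets are adjacent. For such a site $v$, let $P(v)\subset J$ be the set of elements of $J$ which appear on its neighbours. The only constraint on the label $S$ at $v$, besides its parity, is that $P(v)\subset S$.

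Suppose that $d\leq k$. Then $|P(v)|\leq 2d<|J|$, so there is a least element $j(v)$ of $J\setminus P(v)$. At every site labelled by a subset $S$, replace $S$ by the symmetric difference $S\bigtriangleup\{j(v)\}$, and leave the other labels alone. This changes the parity of $S$. It preserves the set $P(v)$ and the inclusion $P(v)\subset S$. So it defines a continuous map $X^d_{\H_0}\longrightarrow X^d_{\H_1}$ which commutes with translations. The same rule defines its inverse.

Suppose that $d>k$. We count the $4\Z^d$-periodic points. First choose the sites of $(\Z/4\Z)^d$ which will carry subsets, together with the labels of all the other sites. The admissible choices are the same for both graphs. Each choice has $\prod_v n_\varepsilon(P(v))$ completions, where $n_\varepsilon(P)$ is the number of subsets of parity $\varepsilon$ containing $P$. We have
$$n_0(P)=n_1(P)>0\ \text{ for }P\neq J,\qquad n_0(J)=0,\qquad n_1(J)=1.$$
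So every choice has at least as many completions for $\H_1$ as for $\H_0$. Since $2d>|J|$, we may put a subset at the origin, label its neighbours using all the elements of $J$, and put $\star$ everywhere else. For this choice the inequality is strict. The two hom-shifts thus have different numbers of $4\Z^d$-periodic points and are not conjugate. In particular the graphs are not isomorphic.
\end{proof}

The proof of Theorem \ref{thm:rigidity} also gives information about graphs with leaves. The \emph{$2$-core} of a graph is its largest subgraph of minimum degree at least two. It may be empty.

\begin{corollary}\label{cor:core}
Let $d\geq 2$ and let $\H$, $\H'$ be finite connected four-cycle free graphs with conjugate $d$-dimensional hom-shifts. Then they have the same number of edges, and their $2$-cores are isomorphic.
\end{corollary}
\begin{proof}
The bijection $e\mapsto\bar e$ gives the first statement. Proposition \ref{prop:theta} applies to the conjugacy and to its inverse. So if one graph is a tree then both are, and the $2$-cores are empty. Otherwise, passing to the $2$-core changes neither the fundamental group nor the function $\ell$. Applying the inequality in Proposition \ref{prop:edges} in both directions shows that the $2$-cores have equally many edges. By the equality case they are isomorphic.
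\end{proof}

\section{Further Directions}\label{section:conclude}\label{section:further}
\begin{enumerate}
\item Is conjugacy decidable for all pairs of hom-shifts when $d\geq 2$? The number of ordered pairs of adjacent vertices is a conjugacy invariant, so each conjugacy class contains only finitely many graphs up to isomorphism. The conjugacies constructed here have radius one. Is there a computable bound on the least radius of a conjugacy?

\item Corollary \ref{cor:core} does not identify the trees attached to the $2$-core. Can two non-isomorphic four-cycle free graphs, or even two non-isomorphic trees, have conjugate hom-shifts for some $d\geq 2$?

\item The graphs in Theorem \ref{thm:flexibility} are separated in large dimensions, while $K_{1,4}$ and $K_{2,2}$ are separated in none. Is a connected non-bipartite graph determined by the conjugacy classes of its hom-shifts in all dimensions?
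\end{enumerate}

\end{document}
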